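\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Depth, local cohomology and Gorenstein property\\
of poset ideals of distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

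\begin{abstract}
Let $\Pi$ be a finite poset of distributive type, i.e., a poset with a least
element whose intervals are distributive lattices.
We give a formula for the depth of $\Pi$ and show that $\Pi$ is Cohen-Macaulay
if and only if an explicit simplicial poset, built on its join-irreducible
elements, is so.
From this we deduce that a poset ideal of a planar distributive lattice is
Cohen-Macaulay if and only if it is a rank truncation of an interval.
This solves a problem of Hibi and Seyed Fakhari on the divisors of $2^n3^m$.
For an arbitrary divisor lattice, we show that the Cohen-Macaulay poset ideals
correspond to monomial ideals with linear resolution.
Further, for any poset ideal of any finite distributive lattice, we compute the
local cohomology of the corresponding quotient of the Hibi ring and determine
when this quotient is Gorenstein.
\end{abstract}

\section{Introduction}

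Hibi \cite{hib} attached to a finite distributive lattice an algebra with
straightening laws (ASL for short), now called the Hibi ring.
He showed that it is a normal Cohen-Macaulay domain, and that it is Gorenstein
exactly when the poset of join-irreducible elements is pure.
Stanley \cite{sta2} attached an ASL to a simplicial poset, i.e., a poset with a
least element whose intervals are Boolean lattices.
In this case the Cohen-Macaulay property may fail and is governed by topology.

Hibi and Seyed Fakhari \cite{hs} introduced a common generalization, the posets
of distributive type, and asked when such a poset is Cohen-Macaulay and when the
ASL on it is Gorenstein.
The basic examples are the posets $L\setminus I$, where $L$ is a finite
distributive lattice and $I$ is a dual order ideal of $L$.
They posed the problem of characterizing combinatorially those $I$ for which
$L\setminus I$ is Cohen-Macaulay, when $L$ is the lattice of divisors of
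$2^n3^m$ \cite[Problem 0.3]{hs}.

Our aim is to solve this problem (see Corollary \ref{cor:problem}) and the
general questions behind it.
We give a criterion for the Cohen-Macaulay property of every poset of
distributive type (Theorems \ref{thm:depth} and \ref{thm:simplicial}), and a
criterion for the Gorenstein property of the ASL on $L\setminus I$ for all $L$
and $I$ (Theorem \ref{thm:gor}).
We do not treat the Gorenstein property for posets of distributive type which
are not meet-semilattices.

The tools are standard.
The ASL on $L\setminus I$ is a toric face ring, so that Theorem \ref{thm:lc} is
an explicit case of the formula of Brun, Bruns and R\"omer \cite{bbr}; we give
a short direct proof.
Gorenstein toric face rings in general were studied by Ichim and R\"omer
\cite{ir}.
That an ASL and its discrete counterpart have the same depth is a theorem of
Conca and Varbaro \cite{cv}.
Theorem \ref{thm:linear} is modelled on the theorem of Eagon and Reiner
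\cite{er}.

The plan of the paper is as follows.
In \S\ref{sec:pre}, we fix notation and collect facts on posets and Hibi rings.
In \S\ref{sec:depth}, we compute the depth of a poset of distributive type and
compare it with that of a simplicial poset.
In \S\ref{sec:planar}, we apply this to planar lattices and divisor lattices.
In \S\ref{sec:lc}, we describe the local cohomology and the canonical module of
the ASL by strictly order reversing maps.
Finally in \S\ref{sec:gor}, we use this description to classify the Gorenstein
cases.

\section{Posets of distributive type and Hibi rings}
\label{sec:pre}

All posets are finite and $\KK$ is a field.
We write $\#X$ for the cardinality of a set $X$, and $x\lessdot y$ if $y$ covers
$x$.
A poset ideal is a subset closed under going down.
The distributive lattice of poset ideals of $P$, including $\emptyset$, is
denoted by $J(P)$.
The width of $P$ is the largest cardinality of an antichain.

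For a simplicial complex $\Delta$, we denote by $\KK[\Delta]$ the
Stanley-Reisner ring, by $\lk_\Delta F$ the link of a face $F$ and by
$\rH^i(\Delta)$ the reduced cohomology with coefficients in $\KK$.
Note that $\rH^{-1}(\{\emptyset\})=\KK$.
For a poset $Q$, we denote by $\Delta(Q)$ the order complex and set
$\rH^i(Q):=\rH^i(\Delta(Q))$ and $\depth Q:=\depth\KK[\Delta(Q)]$.
We say that $Q$ is Cohen-Macaulay if $\KK[\Delta(Q)]$ is so.

\begin{fact}[Hochster, Reisner, Stanley; see {\cite[Chapter 5]{bh}}]
\label{fact:sr}
Let $\Delta$ be a simplicial complex.
\begin{enumerate}
\item
$\depth\KK[\Delta]=\min\{\#F+1+i\mid F\in\Delta,\ \rH^i(\lk_\Delta F)\neq0\}$.
If $\KK[\Delta]$ is Cohen-Macaulay, then $\Delta$ is pure and connected in
codimension one, and every link has reduced cohomology only in its top
dimension.
\item
$\KK[\Delta]$ is Gorenstein if and only if, for every face $F$ containing the
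intersection of all facets, $\lk_\Delta F$ has the cohomology of a sphere of
dimension $\dim\lk_\Delta F$.
\end{enumerate}
\end{fact}

We also use the following two facts, for which we refer to \cite{bjo}.
Distributive lattices are Cohen-Macaulay.
If $f\colon Q\to Q$ is order preserving and either $f\geq\mathrm{id}$ or
$f\leq\mathrm{id}$, then $\Delta(Q)$ and $\Delta(f(Q))$ are homotopy equivalent.

\begin{definition}[\cite{hs}]
A poset $\Pi$ with least element $\hat0$ is of distributive type if $[\hat0,a]$
is a distributive lattice for every $a\in\Pi$.
\end{definition}

Let $\Pi$ be such a poset and $P$ the set of its join-irreducible elements,
i.e., elements covering exactly one element.
Set $P_a:=\{x\in P\mid x\leq a\}$.
By Birkhoff's theorem, $b\mapsto P_b$ is an isomorphism
$[\hat0,a]\to J(P_a)$.
Thus the rank $\rho(a)$ of $[\hat0,a]$ is $\#P_a$.
We set $d:=\max_a\rho(a)$, so that $\dim\KK[\Delta(\Pi)]=d+1$.

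\begin{remark}
\label{rem:semilattice}
Suppose that $\Pi$ is a meet-semilattice.
If $P_a\subset P_b$, then $P_{a\wedge b}=P_a$ and therefore $a\leq b$.
Hence $a\mapsto P_a$ identifies $\Pi$ with a poset ideal $\Gamma$ of $J(P)$ such
that $\bigcup_{\alpha\in\Gamma}\alpha=P$.
Conversely, a nonempty poset ideal $L\setminus I$ of a distributive lattice $L$
is a meet-semilattice of distributive type.
The lattice $J(P)$ is then the smallest interval of $L$ containing
$L\setminus I$.
\end{remark}

In what follows, $\Gamma$ denotes a poset ideal of $J(P)$ as in Remark
\ref{rem:semilattice}.
We attach to it the simplicial complexes
\begin{align*}
\Sigma&:=\{S\subset P\mid S\subset\alpha\text{ for some }\alpha\in\Gamma\},\\
\Delta_\alpha&:=\{S\subset\min(P\setminus\alpha)\mid\alpha\cup S\in\Gamma\}
\qquad(\alpha\in\Gamma),
\end{align*}
where $\min$ denotes the set of minimal elements.
The facets of $\Sigma$ are the maximal elements of $\Gamma$.

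Next we recall Hibi rings.
For a poset $Q$, let $Q^-$ be $Q$ with a new least element $x_0$ adjoined, and
set
\begin{align*}
\TT^{(0)}(Q)&:=\{\nu\colon Q^-\to\ZZ_{\geq0}\mid
x<y\Rightarrow\nu(x)\geq\nu(y)\},\\
\TT^{(1)}(Q)&:=\{\nu\colon Q^-\to\ZZ_{>0}\mid
x<y\Rightarrow\nu(x)>\nu(y)\}.
\end{align*}
Write $T^\nu:=\prod_{x\in Q^-}T_x^{\nu(x)}$.
The Hibi ring of $J(Q)$ is $R[Q]:=\bigoplus_{\nu\in\TT^{(0)}(Q)}\KK T^\nu$.
It is graded by $\ZZ^{Q^-}$, and is standard graded by $\deg T^\nu=\nu(x_0)$.
The letter $\mm$ always stands for the irrelevant maximal ideal.

\begin{fact}[{\cite{hib}, \cite[Theorem 6.3.5]{bh}}]
\label{fact:hibi}
$R[Q]$ is a Cohen-Macaulay domain of dimension $\#Q+1$ with graded canonical
module $\bigoplus_{\nu\in\TT^{(1)}(Q)}\KK T^\nu$.
Thus $H^q_\mm(R[Q])_{-\nu}$ is $\KK$ if $q=\#Q+1$ and $\nu\in\TT^{(1)}(Q)$, and
is $0$ otherwise.
\end{fact}

The following is a special case of \cite[Lemma 2.8]{miy}.

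\begin{lemma}
\label{lem:tight}
If $x\lessdot y$ in $Q^-$, then there is $\nu\in\TT^{(1)}(Q)$ with
$\nu(x)-\nu(y)=1$.
If $x$ is maximal in $Q^-$, then there is $\nu\in\TT^{(1)}(Q)$ with $\nu(x)=1$.
\end{lemma}
\begin{proof}
In the first case, $\{z\mid z<y\}\setminus\{x\}$ is a poset ideal of $Q^-$.
Take a linear extension of $Q^-$ which lists this ideal first, then $x$ and then
$y$.
In the second case, take a linear extension ending with $x$.
In both cases let $\nu(z)$ be the position of $z$ counted from the end.
\end{proof}

\section{Depth of a poset of distributive type}
\label{sec:depth}

In this section $\Pi$ is an arbitrary poset of distributive type.
We set $\Pi_{>a}:=\{b\in\Pi\mid b>a\}$ and
$B_a:=\{b\in\Pi_{>a}\mid[a,b]\text{ is a Boolean lattice}\}$.

\begin{lemma}
\label{lem:boolean}
$\Delta(\Pi_{>a})$ and $\Delta(B_a)$ are homotopy equivalent.
\end{lemma}
\begin{proof}
For $b>a$, let $f(b)$ be the join, taken in $[a,b]$, of the atoms of $[a,b]$.
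If $b\leq b'$, then $[a,b]$ is a sublattice of $[a,b']$ and its atoms are atoms
of $[a,b']$.
Hence $f$ is order preserving, and $a<f(b)\leq b$.
A distributive lattice is Boolean if and only if its greatest element is the
join of its atoms.
Therefore the image of $f$ is $B_a$.
\end{proof}

\begin{thm}
\label{thm:depth}
$\depth\Pi=\min\{\rho(a)+i+2\mid a\in\Pi,\ \rH^i(B_a)\neq0\}$.
In particular, $\Pi$ is Cohen-Macaulay if and only if $\rH^i(B_a)=0$ for all
$a\in\Pi$ and $i<d-\rho(a)-1$.
\end{thm}
\begin{proof}
We apply Fact \ref{fact:sr} to $\Delta(\Pi)$.
The link of the empty chain is a cone with apex $\hat0$ and contributes nothing.
Let $F$ be a chain with greatest element $a$.
Its link is the join of $\lk_{\Delta([\hat0,a])}F$ and $\Delta(\Pi_{>a})$.
Since $[\hat0,a]$ is Cohen-Macaulay, the first factor has reduced cohomology
only in degree $\rho(a)-\#F$.
This cohomology is nonzero if $F$ is a maximal chain of $[\hat0,a]$.
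By the K\"unneth formula for joins, the numbers contributed by the chains with
greatest element $a$ are therefore exactly
\[
\#F+1+\bigl((\rho(a)-\#F)+i+1\bigr)=\rho(a)+i+2
\]
for those $i$ with $\rH^i(\Pi_{>a})\neq0$.
Now use Lemma \ref{lem:boolean}.
\end{proof}

Next we put the conditions for the various $a$ together.

\begin{definition}
Let $S(\Pi)$ be the set of pairs $(a,S)$, where $a\in\Pi$ and $S$ is a subset of
$P_a$ containing all maximal elements of $P_a$.
We set $(a,S)\leq(b,T)$ if $a\leq b$ and $S\subset T$.
\end{definition}

Given $(b,T)\in S(\Pi)$ and $S\subset T$, there is exactly one $a\leq b$ with
$(a,S)\in S(\Pi)$.
It is the element for which $P_a$ is the poset ideal generated by $S$.
So the interval below $(b,T)$ is the lattice of subsets of $T$.
Thus $S(\Pi)$ is a simplicial poset of rank $d$.

\begin{lemma}
\label{lem:upper}
Let $(a,S)\in S(\Pi)$.
If $S\neq P_a$, then $\Delta(S(\Pi)_{>(a,S)})$ is contractible.
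If $S=P_a$, then it is homotopy equivalent to $\Delta(\Pi_{>a})$.
\end{lemma}
\begin{proof}
Suppose that $x\in P_a\setminus S$.
The map $(b,T)\mapsto(b,T\cup\{x\})$ of $S(\Pi)_{>(a,S)}$ to itself is order
preserving and $\geq\mathrm{id}$.
Its image has the least element $(a,S\cup\{x\})$.
This proves the first assertion.
If $S=P_a$, then $(b,T)>(a,S)$ implies $b>a$.
The map $(b,T)\mapsto(b,P_b)$ is order preserving and $\geq\mathrm{id}$, and its
image is isomorphic to $\Pi_{>a}$.
\end{proof}

\begin{thm}
\label{thm:simplicial}
$\depth\Pi=\depth S(\Pi)$.
In particular, $\Pi$ is Cohen-Macaulay if and only if the simplicial poset
$S(\Pi)$ is Cohen-Macaulay.
\end{thm}
\begin{proof}
Both posets are of distributive type and have rank $d$, and $(a,P_a)$ has rank
$\rho(a)$.
By Lemmas \ref{lem:boolean} and \ref{lem:upper}, Theorem \ref{thm:depth} gives
the same number for both.
\end{proof}

Now let $\Pi=\Gamma$ be a meet-semilattice.
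Then $B_\alpha$ is the poset of nonempty faces of $\Delta_\alpha$, and
$(\alpha,S)\mapsto S$ identifies $S(\Gamma)$ with the face poset of $\Sigma$.
The part of this face poset above $S$ is the poset of nonempty faces of
$\lk_\Sigma S$.
So the above results and Fact \ref{fact:sr} give the following.

\begin{cor}
\label{cor:sigma}
We have $\rH^i(\lk_\Sigma\alpha)\cong\rH^i(\Delta_\alpha)$ for $\alpha\in\Gamma$,
and the links of the other faces of $\Sigma$ are acyclic.
Further,
\[
\depth\Gamma=\min\{\#\alpha+i+2\mid\alpha\in\Gamma,\ \rH^i(\Delta_\alpha)\neq0\}
=\depth\KK[\Sigma]+1.
\]
In particular, $\Gamma$ is Cohen-Macaulay if and only if $\KK[\Sigma]$ is so.
\end{cor}

\section{Planar lattices and divisor lattices}
\label{sec:planar}

Recall that $J(P)$ is planar if and only if $P$ has width at most $2$.

\begin{thm}
\label{thm:planar}
Suppose that $P$ has width at most $2$.
Then $\Gamma$ is Cohen-Macaulay if and only if
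$\Gamma=\{\alpha\in J(P)\mid\#\alpha\leq d\}$.
\end{thm}
\begin{proof}
First suppose that $\Gamma$ has this form.
If $\#\alpha=d$, then $\Delta_\alpha=\{\emptyset\}$.
If $\#\alpha<d$, then $\Delta_\alpha$ is either a nonempty simplex or the
$(d-\#\alpha-1)$-skeleton of a simplex.
In all cases $\rH^i(\Delta_\alpha)=0$ for $i<d-\#\alpha-1$.
Hence $\Gamma$ is Cohen-Macaulay by Corollary \ref{cor:sigma}.

Conversely, suppose that $\Gamma$ is Cohen-Macaulay.
It is enough to show that every minimal element $\alpha$ of
$J(P)\setminus\Gamma$ satisfies $\#\alpha>d$.
Since the union of the members of $\Gamma$ is $P$, every principal poset ideal
of $P$ belongs to $\Gamma$, and so does $\emptyset$.
Hence $\alpha$ has exactly two maximal elements $x$ and $y$.
Set $\beta:=\alpha\setminus\{x,y\}$.
Then $x$ and $y$ are minimal in $P\setminus\beta$, and there is no other minimal
element because of the width.
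By the minimality of $\alpha$, the complex $\Delta_\beta$ consists of two
isolated points.
Thus $\rH^0(\Delta_\beta)\neq0$, and Corollary \ref{cor:sigma} gives
$\#\alpha=\#\beta+2\geq\depth\Gamma=d+1$.
\end{proof}

In view of Remark \ref{rem:semilattice}, we obtain the solution of
\cite[Problem 0.3]{hs}.

\begin{cor}
\label{cor:problem}
Let $L$ be the lattice of divisors of $2^n3^m$ and $I\neq L$ a dual order ideal
of $L$.
Then $L\setminus I$ is Cohen-Macaulay if and only if there are nonnegative
integers $p\leq n$, $q\leq m$ and $d$ such that
\[
L\setminus I=\{2^i3^j\mid 0\leq i\leq p,\ 0\leq j\leq q,\ i+j\leq d\}.
\]
\end{cor}

Next we consider a divisor lattice with any number $r$ of primes.
We identify it with $\{\alpha\in\ZZ^r\mid0\leq\alpha\leq c\}$, where
$c\in\ZZ^r_{\geq0}$, and write $|\alpha|$ for the sum of the coordinates of
$\alpha$.
For a nonempty poset ideal $\Gamma$ of this lattice, set
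\[
I_\Gamma:=(z^{c-\alpha}\mid\alpha\in\Gamma)\subset\KK[z_1,\ldots,z_r].
\]
Every nonzero monomial ideal whose minimal generators divide $z^c$ is
$I_\Gamma$ for a unique $\Gamma$.

\begin{thm}
\label{thm:linear}
$\depth\Gamma=|c|+1-\reg I_\Gamma$.
In particular, $\Gamma$ is Cohen-Macaulay if and only if $I_\Gamma$ has a linear
resolution.
\end{thm}
\begin{proof}
For $S\subset\{1,\ldots,r\}$, let $e_S$ be its indicator vector.
By \cite[Theorem 1.34]{ms}, the Betti number $\beta_{j,b}(I_\Gamma)$ is the
dimension of $\rH^{j-1}$ of the complex $\{S\mid z^{b-e_S}\in I_\Gamma\}$.
It vanishes unless $z^b\in I_\Gamma$ and $b\leq c$, i.e., unless $b=c-\alpha$
with $\alpha\in\Gamma$.
In that case the complex is $\{S\mid\alpha+e_S\in\Gamma\}$, which is
$\Delta_\alpha$.
Therefore, by Corollary \ref{cor:sigma},
\[
\reg I_\Gamma
=\max\{|c|-|\alpha|-j\mid\rH^{j-1}(\Delta_\alpha)\neq0\}
=|c|+1-\depth\Gamma.
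\]
The least degree of a generator of $I_\Gamma$ is $|c|-d$.
It equals $\reg I_\Gamma$ if and only if $\depth\Gamma=d+1$.
\end{proof}

\begin{remark}
If $P$ has width at most $3$, for instance if $r=3$, then each $\Delta_\alpha$
has at most three vertices.
So Corollary \ref{cor:sigma} says that $\Gamma$ is Cohen-Macaulay if and only if
the following hold.
\begin{enumerate}
\item All maximal elements of $\Gamma$ have rank $d$.
\item $\Delta_\alpha$ is connected if $\#\alpha\leq d-2$.
\item $\Delta_\alpha$ is not the boundary of a triangle if $\#\alpha\leq d-3$.
\end{enumerate}
For $r=6$ there is no criterion independent of $\KK$.
Indeed, the face poset of the six-vertex triangulation of the real projective
plane is a poset ideal of the Boolean lattice of rank $6$.
It is Cohen-Macaulay if and only if the characteristic of $\KK$ is not $2$.
\end{remark}

\section{Local cohomology and the canonical module}
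\label{sec:lc}

In this section $\Gamma$ may be any nonempty poset ideal of $J(P)$; the union of
its members need not be $P$.

For $\nu\in\TT^{(0)}(P)$, the set $\supp\nu:=\{x\in P\mid\nu(x)>0\}$ is a poset
ideal of $P$.
For $\alpha\in J(P)$, we regard $\TT^{(0)}(\alpha)$ and $\TT^{(1)}(\alpha)$ as
subsets of $\TT^{(0)}(P)$ by extension by zero.
Then $R[\alpha]=R[P]/\pp_\alpha$, where $\pp_\alpha$ is the prime ideal spanned
by the $T^\nu$ with $\supp\nu\not\subset\alpha$.
Let $\chi_\alpha$ be the indicator function of $\alpha^-$ and set
$X_\alpha:=T^{\chi_\alpha}$.

\begin{definition}
We set $M(\Gamma):=\{\nu\in\TT^{(0)}(P)\mid\supp\nu\in\Gamma\}$ and
\[
R_\Gamma:=R[P]\Big/\bigcap_{\alpha\in\Gamma}\pp_\alpha
=\bigoplus_{\nu\in M(\Gamma)}\KK T^\nu .
\]
\end{definition}

Since $X_{\supp\nu}$ divides $T^\nu$ in $R[P]$ for $\nu\neq0$, we have
$R_\Gamma=R[P]/(X_\beta\mid\beta\notin\Gamma)$.
Thus $R_\Gamma$ is the ASL on $\Gamma$ in which $X_\alpha X_\beta$ equals
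$X_{\alpha\cap\beta}X_{\alpha\cup\beta}$ if $\alpha\cup\beta\in\Gamma$ and $0$
otherwise.
It is reduced of dimension $d+1$.
Its minimal primes are the images of the $\pp_\alpha$ with $\alpha$ maximal in
$\Gamma$.

\begin{thm}
\label{thm:lc}
Let $\nu\in\ZZ^{P^-}$.
If $\nu\in\TT^{(1)}(\gamma)$ for some $\gamma\in\Gamma$, then
\[
H^j_\mm(R_\Gamma)_{-\nu}\cong\rH^{j-\#\gamma-2}(\lk_\Sigma\gamma).
\]
Otherwise $H^j_\mm(R_\Gamma)_{-\nu}=0$ for all $j$.
\end{thm}
\begin{proof}
Let $\alpha_1,\ldots,\alpha_s$ be the maximal elements of $\Gamma$.
For a nonempty $U\subset\{1,\ldots,s\}$, set $\alpha_U:=\bigcap_{i\in U}\alpha_i$.
Set $C^p:=\bigoplus_{\#U=p+1}R[\alpha_U]$.
The natural surjections, with the usual signs, give a complex
\[
0\to R_\Gamma\to C^0\to C^1\to\cdots\to C^{s-1}\to0.
\]
In degree $\mu\in M(\Gamma)$, this is the augmented cochain complex of the
simplex on the nonempty set $\{i\mid\supp\mu\subset\alpha_i\}$.
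In other degrees it is zero.
Hence it is exact, and there is a graded spectral sequence
$E_1^{p,q}=H^q_\mm(C^p)\Rightarrow H^{p+q}_\mm(R_\Gamma)$.

By Fact \ref{fact:hibi}, $H^q_\mm(R[\alpha_U])_{-\nu}$ is nonzero only if
$\nu\in\TT^{(1)}(\alpha_U)$ and $q=\#\alpha_U+1$.
In that case $\alpha_U=\supp\nu$.
This proves the last assertion.

Now suppose that $\nu\in\TT^{(1)}(\gamma)$ with $\gamma\in\Gamma$.
In degree $-\nu$, only the row $q=\#\gamma+1$ of $E_1$ can be nonzero.
It has one copy of $\KK$ for each $U$ with $\alpha_U=\gamma$, and the maps
between these copies are induced by the identity of $R[\gamma]$, up to the usual
signs.
Let $\Lambda$ be the simplex on $\{i\mid\gamma\subset\alpha_i\}$.
Let $N$ be its subcomplex consisting of $\emptyset$ and the nonempty $U$ with
$\alpha_U\supsetneq\gamma$.
Then the row is the relative cochain complex of $(\Lambda,N)$.
Therefore
\[
H^{p+\#\gamma+1}_\mm(R_\Gamma)_{-\nu}\cong H^p(\Lambda,N)\cong\rH^{p-1}(N).
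\]
If $\gamma$ is maximal in $\Gamma$, then $N$ and $\lk_\Sigma\gamma$ are both
$\{\emptyset\}$.
If not, $N$ is the nerve of the covering of $\lk_\Sigma\gamma$ by its facets
$\alpha_i\setminus\gamma$.
In both cases $\rH^{p-1}(N)\cong\rH^{p-1}(\lk_\Sigma\gamma)$.
\end{proof}

Let $c(\gamma)$ be the largest cardinality of a chain in $\gamma$.
The least value of $\nu(x_0)$ on $\TT^{(1)}(\gamma)$ is $c(\gamma)+1$.
So Theorem \ref{thm:lc} and Corollary \ref{cor:sigma} give the following.

\begin{cor}
\label{cor:ring}
$\depth R_\Gamma=\depth\Gamma=\depth\KK[\Sigma]+1$ and
\[
\reg R_\Gamma=\max\{\#\gamma-c(\gamma)+i+1\mid
\gamma\in\Gamma,\ \rH^i(\Delta_\gamma)\neq0\}.
\]
\end{cor}

Let $\omega_\Gamma$ be the graded canonical module of $R_\Gamma$, i.e., the
graded $\KK$-dual of $H^{d+1}_\mm(R_\Gamma)$.

\begin{cor}
\label{cor:omega}
If $\nu\in\TT^{(1)}(\gamma)$ with $\gamma\in\Gamma$, then
\[
\dim_\KK(\omega_\Gamma)_\nu=\dim_\KK\rH^{d-\#\gamma-1}(\lk_\Sigma\gamma).
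\]
All other graded components of $\omega_\Gamma$ are zero.
\end{cor}

\section{Gorenstein property}
\label{sec:gor}

We assume again that the union of the members of $\Gamma$ is $P$.
Let $\gamma_0\in\Gamma$ be the intersection of the maximal elements of $\Gamma$.
Note that $\gamma\cup\gamma_0\in\Gamma$ for every $\gamma\in\Gamma$.
Note also that $\lk_\Sigma F$ is a cone if the face $F$ does not contain
$\gamma_0$.

\begin{lemma}
\label{lem:antichain}
If $\KK[\Sigma]$ is Gorenstein, then $P\setminus\gamma_0$ is an antichain.
\end{lemma}
\begin{proof}
Suppose that $x<y$ are elements of $P\setminus\gamma_0$.
Every facet of $\Sigma$ containing $y$ contains $x$.
So the link of the face $\gamma_0\cup\{y\}$ is a cone with apex $x$.
This contradicts Fact \ref{fact:sr}.
\end{proof}

Now we come to the classification.

\begin{thm}
\label{thm:gor}
$R_\Gamma$ is Gorenstein if and only if the following two conditions hold.
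\begin{enumerate}
\item[(1)] $\KK[\Sigma]$ is Gorenstein.
\item[(2)] All maximal chains of $P$ contain the same number of elements of
$\gamma_0$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $R_\Gamma$ is Gorenstein.
Then $\KK[\Sigma]$ is Cohen-Macaulay by Corollary \ref{cor:ring}, so all maximal
elements of $\Gamma$ have cardinality $d$.
Further, $\omega_\Gamma\cong R_\Gamma(-\nu_0)$ for some $\nu_0\in\ZZ^{P^-}$.
Thus $(\omega_\Gamma)_\nu$ is one-dimensional for $\nu\in\nu_0+M(\Gamma)$ and is
zero otherwise.
By Corollary \ref{cor:omega},
\begin{equation}
\label{eq:facet}
\TT^{(1)}(\alpha)\subset\nu_0+M(\Gamma)
\quad\text{for every maximal }\alpha\in\Gamma,
\end{equation}
and $\nu_0\in\TT^{(1)}(\gamma')$ for some $\gamma'\in\Gamma$ whose link is not
acyclic.
By \eqref{eq:facet} we have $\gamma'\subset\gamma_0$.
Since the link of $\gamma'$ is not a cone, $\gamma'=\gamma_0$.

Let $\gamma\in\Gamma$ contain $\gamma_0$.
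The map $\nu_0+\chi_\gamma$ belongs to $\nu_0+M(\Gamma)$ and has support
$\gamma$.
By Corollary \ref{cor:omega}, it belongs to $\TT^{(1)}(\gamma)$ and
$\rH^{d-\#\gamma-1}(\lk_\Sigma\gamma)\cong\KK$.
Since this map takes the value $1$ on all of $\gamma\setminus\gamma_0$, the
latter set is an antichain.
As $\gamma$ is arbitrary, $P\setminus\gamma_0$ is an antichain.
Hence every face of $\Sigma$ containing $\gamma_0$ is a poset ideal of $P$, and
so belongs to $\Gamma$.
Now (1) follows from Fact \ref{fact:sr}.

Next we show that
\begin{equation}
\label{eq:nu0}
\begin{aligned}
\nu_0(x)-\nu_0(y)&=1&&\text{if $x\lessdot y$ in $P^-$},\\
\nu_0(x)&=1&&\text{if $x\in\gamma_0^-$ is maximal in $P^-$}.
\end{aligned}
\end{equation}
Let $x\lessdot y$.
Since $P\setminus\gamma_0$ is an antichain, $x\in\gamma_0^-$.
Therefore $\nu_0(x)>\nu_0(y)$.
Take a maximal $\alpha\in\Gamma$ containing $y$.
By Lemma \ref{lem:tight}, there is $\nu\in\TT^{(1)}(\alpha)$ with
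$\nu(x)-\nu(y)=1$.
Since $\nu-\nu_0$ is order reversing by \eqref{eq:facet}, we get
$\nu_0(x)-\nu_0(y)\leq1$.
This proves the first line of \eqref{eq:nu0}.
The second line follows in the same way from the second half of Lemma
\ref{lem:tight} and $\nu-\nu_0\geq0$.
By \eqref{eq:nu0}, the positive values of $\nu_0$ along any maximal chain of
$P^-$ are $\nu_0(x_0),\nu_0(x_0)-1,\ldots,1$.
So every maximal chain of $P$ has $\nu_0(x_0)-1$ elements in $\gamma_0$, and (2)
holds.

Conversely, assume (1) and (2), and let $r$ be the number in (2).
Then $R_\Gamma$ is Cohen-Macaulay by Corollary \ref{cor:ring}.
For $x\in\gamma_0^-$, let $l(x)$ be the length of a saturated chain from $x_0$
to $x$.
Two such chains lie in $\gamma_0^-$ and can be completed to maximal chains in
the same way.
So $l(x)$ is well defined by (2), and $l(x)\leq r$.
Set $\nu_0(x):=r+1-l(x)$ on $\gamma_0^-$ and $\nu_0(x):=0$ elsewhere.
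By Lemma \ref{lem:antichain}, the elements of $P\setminus\gamma_0$ are maximal
in $P$.
Hence $l(x)=r$ if $x\in\gamma_0^-$ is maximal in $P^-$ or is covered by an
element outside $\gamma_0$.
Thus \eqref{eq:nu0} holds.

We claim that
\begin{equation}
\label{eq:shift}
\bigcup_{\gamma_0\subset\gamma\in\Gamma}\TT^{(1)}(\gamma)=\nu_0+M(\Gamma).
\end{equation}
If $\mu\in M(\Gamma)$, then $\nu_0+\mu$ has support
$\gamma_0\cup\supp\mu\in\Gamma$.
It is positive at $x_0$, and it decreases strictly along every cover relation of
$P^-$ by \eqref{eq:nu0}.
So it belongs to the left hand side.
On the other hand, let $\nu\in\TT^{(1)}(\gamma)$ with
$\gamma_0\subset\gamma\in\Gamma$.
If $x\lessdot y$ in $P^-$, then $x\in\gamma_0^-$, and so $\nu(x)-\nu(y)\geq1$
whether or not $y\in\gamma$.
By \eqref{eq:nu0}, $\nu-\nu_0$ is order reversing and is nonnegative at the
maximal elements of $P^-$.
Its support is contained in $\gamma$.
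Hence $\nu-\nu_0\in M(\Gamma)$, and the claim is proved.

By (1), Corollary \ref{cor:omega} and \eqref{eq:shift}, the modules
$\omega_\Gamma$ and $R_\Gamma(-\nu_0)$ have the same multigraded Hilbert
function.
It is therefore enough to show that a nonzero element
$\xi\in(\omega_\Gamma)_{\nu_0}$ has zero annihilator.

The ring $R_\Gamma$ is reduced, and the associated primes of $\omega_\Gamma$ are
minimal primes of $R_\Gamma$.
So the annihilator of $\xi$ is the intersection of the minimal primes
corresponding to a nonempty set $U$ of maximal elements of $\Gamma$.
Let $\Gamma'$ and $\Sigma'$ be the poset ideal and the simplicial complex
generated by $U$.
Then $\xi$ belongs to
$\Hom_{R_\Gamma}(R_{\Gamma'},\omega_\Gamma)\cong\omega_{\Gamma'}$.
By Corollary \ref{cor:omega} applied to $\Gamma'$, the subcomplex
$\lk_{\Sigma'}\gamma_0$ of $\lk_\Sigma\gamma_0$ carries a nonzero reduced cycle
of the top dimension $d-\#\gamma_0-1$.
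By (1), $\lk_\Sigma\gamma_0$ is connected in codimension one, and each of its
faces of codimension one lies in exactly two facets.
Hence such a cycle involves every facet.
Thus $U$ contains all maximal elements of $\Gamma$, and the annihilator of $\xi$
is zero.
\end{proof}

For $\Gamma=J(P)$, the complex $\Sigma$ is a simplex and $\gamma_0=P$.
In this case Theorem \ref{thm:gor} is the criterion of Hibi \cite{hib}.

\begin{example}
Let $P=\{u,v,a,b\}$, and let the maximal elements of $\Gamma$ be $\{u,v,a\}$ and
$\{u,v,b\}$.
Then $\gamma_0=\{u,v\}$ and $\KK[\Sigma]$ is a hypersurface.

If the only relations of $P$ are $u<a$ and $u<b$, then each maximal chain
contains one element of $\gamma_0$.
So $R_\Gamma$ is Gorenstein, although $P$ is not pure.
Its $h$-vector is $(1,4,1)$.

If $P$ is an antichain, then condition (2) fails.
So $R_\Gamma$ is not Gorenstein, although both $R[P]$ and $\KK[\Sigma]$ are.
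\end{example}

Finally, we go back to the posets of Corollary \ref{cor:problem}.

\begin{cor}
Let $L$ be the lattice of divisors of $2^n3^m$ and $\Gamma$ a nonempty poset
ideal of $L$.
Then $R_\Gamma$ is Gorenstein if and only if $\Gamma$ is one of the following.
\begin{enumerate}
\item The set of divisors of a power of $2$ or of a power of $3$.
\item The set of divisors of $6^p$ for some $p\geq1$.
\item The set of divisors of $6^p$ other than $6^p$ itself, for some $p\geq1$.
\end{enumerate}
\end{cor}
\begin{proof}
By Corollaries \ref{cor:ring} and \ref{cor:problem}, we may assume that
$\Gamma=\{2^i3^j\mid i\leq p,\ j\leq q,\ i+j\leq d\}$ with
$\max\{p,q\}\leq d\leq p+q$.
Then $P$ is the disjoint union of two chains with $p$ and $q$ elements.

If $d=p+q$, then $\gamma_0=P$, and the conditions of Theorem \ref{thm:gor} say
that $pq=0$ or $p=q$.

If $d<p+q$, then $P\setminus\gamma_0$ consists of the top $p+q-d$ elements of
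each chain.
By Lemma \ref{lem:antichain}, condition (1) of Theorem \ref{thm:gor} forces
$d=p+q-1$.
In that case $\lk_\Sigma\gamma_0$ consists of two points, so (1) holds.
Condition (2) then says that $p-1=q-1$.
\end{proof}

\end{document}
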